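# Accuracy and stability of an approximate Gaussian filter for the Navier–Stokes equations observed through Lagrangian tracers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Much of the data on ocean currents comes from instruments that drift with the fluid. The resulting observation operator is unbounded, is moved by the unknown flow, and can leave large regions unobserved. Convergence theory for such data has so far relied on linear flow models. We prove that the paths of finitely many passive tracers suffice to reconstruct a solution of the two-dimensional periodic Navier–Stokes equations at any Grashof number $G$, from an arbitrary initial guess. The algorithm is a 3DVar filter with a localized and inflated covariance, and the number of tracers needed is of order $G\sqrt{\log G}$. For noise-free tracers released at random, the error decays exponentially with high probability. For $L$ tracers with noise amplitude $\sigma>0$, released anywhere, the mean-square error is of order $\sigma^2/L$ plus a term exponentially small in $L$. No estimator improves on $\sigma^2/L$ when there is an unstable steady state. Under white-in-time forcing the best possible error is instead of order $L^{-1/2}$, up to a factor $\sqrt{\log L}$. The proofs rest on a cancellation between the covariance and the observation operator, which makes the feedback dissipative for every arrangement of the tracers, and on an observation inequality that averages over the gaps between them.

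## 1. Introduction

Lagrangian data assimilation aims to estimate a velocity field from the trajectories of particles carried by it. It is the natural setting for surface drifters, floats and balloons, and both Kalman-type and fully Bayesian algorithms have been developed for it [1, 21]. The basic theoretical question is whether finitely many trajectories allow a nonlinear, possibly chaotic, flow to be tracked for all time.

For sensors at fixed positions the answer is known. Finitely many nodal values determine the long-time behaviour of the two-dimensional Navier–Stokes equations (NSE) [14], and in the periodic case $O(G)$ nodes on a regular grid are enough [17]. Nudging turns this into an algorithm, with $O(G\log G)$ nodes [2], and it tolerates observation noise [4, 8]. Accuracy is also known for 3DVar [6, 7] and for ensemble Kalman filters [6, 24] with a fixed, bounded observation operator.

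Tracers fall outside these results. Their positions cannot be chosen, and they may cluster, so no approximation property of the observations holds at all times. They report point values, which are not controlled by the energy or the enstrophy. Finally, the noise that corrupts the data also moves the sensors.

### 1.1. Main Contributions.

We prove accuracy and stability of an explicit filter for the NSE whose only data are the paths of finitely many passive tracers. We also prove lower bounds that apply to every estimator. To the best of our knowledge, this is the first convergence theorem for an assimilation algorithm for the NSE in which the sensors are transported by the unknown flow.

The closest work is that of Chen, Majda and Tong [9]. They use the same observation model, for a velocity field with finitely many Fourier modes, each an Ornstein–Uhlenbeck process. The optimal filter is then Gaussian, and its covariance decreases like $L^{-1/2}$. That structure is lost for the NSE.

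For the NSE, Lagrangian nudging has been studied numerically [10, 15], and the Bayesian inverse problem on a finite time interval is well posed [13]. Convergence has been proved for an observation window moved along a prescribed path [5]. For analytic forcing, almost every sufficiently large set of points separates the elements of the attractor [16]. This gives identifiability, but no algorithm, rate or bound under noise.

Our starting point is the idea of Biswas and Branicki [6]. They treat a continuous-time Gaussian filter as a feedback control with an Itô trace term. They then localize and inflate the covariance so that its product with the observation operator has a sign. Their observation operators are fixed and bounded, and Lagrangian data are not considered. We carry the idea over by choosing a covariance that cancels the weight in the enstrophy norm (Proposition 3.1).

Other ingredients have precedents as well.

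- Powers of the Stokes operator serve as covariances in [7].
- The uniform distribution of tracers in an incompressible flow is central to [9].
- Our local estimate is a sampling inequality of the kind found in [14, 17, 23].
- Averaging the local gap size, in place of taking the largest gap, is used in approximation theory by Krieg and Sonnleitner [19].
- The lower bounds use Le Cam's two-point method [25].

We treat only periodic boundary conditions and continuous-time data. We do not claim that the tracer count is optimal.

## 2. Lay outline of main results

Let $u$ be the true flow and $m$ the filter estimate. The filter has one parameter, a resolution $M$, which can be taken of order $G\sqrt{\log G}$ for large $G$. Suppose that the number of tracers $L$ is at least a constant multiple of $M$. Up to constants depending on the viscosity, $G$ and $M$, we obtain

$$
\begin{aligned}
&\text{(i) Exact recovery } (\sigma=0): && \|m(t)-u(t)\|^2\lesssim e^{-\gamma t}\|m(0)-u(0)\|^2\ \text{ with probability } 1-O(e^{-cL/M}),\\
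&\text{(ii) Filter accuracy } (\sigma>0): && \limsup_{t\to\infty}\mathbb E\|m(t)-u(t)\|^2\lesssim \sigma^2/L+e^{-cL/M}.
\end{aligned}
$$

Statement (i) is Theorem 5.2, in which the probability refers to the release points. Statement (ii) is Theorem 5.4, and it holds for all release points. Theorem 5.5 shows that the term $\sigma^2/L$ cannot be improved.

In Section 5.2 the flow is driven by a white noise that the filter does not know. Theorem 5.8 shows that the rate $L^{-1/2}$ found in [9] for linear flows persists for the NSE, up to a factor $\sqrt{\log L}$.

## 3. Mathematical Preliminaries

### 3.1. Lagrangian observations.

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. Let $H$ be the space of mean-zero, divergence-free fields in $L^2(\mathbb T^2)^2$, and let $V=H\cap H^1$. The Stokes operator is $A=-\Delta$, with first eigenvalue $\lambda_1=4\pi^2$. We have

$$
\|v\|_V=\|\nabla v\|_{L^2}=\|\operatorname{curl}v\|_{L^2},\qquad \|Av\|_H=\|\nabla^2v\|_{L^2}=\|\nabla\operatorname{curl}v\|_{L^2},
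$$

and Agmon's inequality $\|v\|_\infty^2\le C\|v\|_H\|Av\|_H$. Outside Section 5.2, $C$ denotes an absolute constant.

The flow solves $\dot u=F(u)$, where $F$ is the Navier–Stokes vector field with viscosity $\nu$, given in Section 4. The tracers solve

$$
dX^l_t=u(X^l_t,t)\,dt+\sigma\,dW^l_t,\qquad l=1,\dots,L, \tag{3.1}
$$

where $\sigma\ge0$ and the $W^l$ are independent planar Brownian motions, independent of the flow and of the release points. Only the paths $X_t=(X^1_t,\dots,X^L_t)$ are observed. For a configuration $X\in(\mathbb T^2)^L$, set

$$
\mathcal O_Xv=(v(X^l))_{l\le L},\qquad \langle v,w\rangle_X=\frac1L\sum_{l}v(X^l)\cdot w(X^l),\qquad |v|_X^2=\langle v,v\rangle_X .
$$

### 3.2. The filter: covariance localization and inflation.

Fix $M=4^j$ with $j\ge1$, and put

$$
h=M^{-1/2},\qquad \mu=\nu M^2 .
$$

Let $P$ be the projection in $H$ onto the wave vectors $0<|k|\le M$, and let $Q=I-P$. For $x\in\mathbb T^2$ and $y\in\mathbb R^2$ define

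$$
\Phi_xy=\sum_{0<|k|\le M}\frac{(y\cdot k^\perp)\,k^\perp}{|k|^2}\cos\big(2\pi k\cdot(\,\cdot-x)\big),
$$

so that $(\Phi_xy,v)_H=y\cdot(Pv)(x)$ for $v\in H$. The gain and the filter are

$$
\mathcal G_X\mathbf y=\frac{\mu}{L}\sum_lA^{-1}\Phi_{X^l}y_l,\qquad
dm=F(m)\,dt+\mathcal G_{X_t}\big(dX_t-\mathcal O_{X_t}m\,dt\big). \tag{3.2}
$$

For $\sigma>0$ this is the continuous-time 3DVar filter of [6, 7] with covariance $(\sigma^2\mu/L)A^{-1}P$. The projection $P$ localizes the covariance and $\mu$ inflates it. The filter does not need to know $\sigma$.

The dissipation produced by viscosity and data together is measured by

$$
\mathcal D_X(v)=\|Av\|_H^2+M^2|v|_X^2 .
$$

**Proposition 3.1 (Cancellation).** *For every configuration $X$ and all $v,w\in D(A)$,*

$$
(\mathcal G_X\mathcal O_Xw,v)_V=\mu\langle w,Pv\rangle_X,\qquad \mu|Qv|_X^2\le\nu\|Av\|_H^2, \tag{3.3}
$$

$$
2\nu\|Av\|_H^2+2(\mathcal G_X\mathcal O_Xv,v)_V\ge\nu\,\mathcal D_X(v). \tag{3.4}
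$$

*The trace term does not depend on $X$:*

$$
b:=\sigma^2\|\mathcal G_X\|^2_{\mathrm{HS}(\mathbb R^{2L},V)}=\frac{\sigma^2\mu^2}{L}\sum_{0<|k|\le M}\frac1{4\pi^2|k|^2}\le C\,\frac{\sigma^2\nu^2M^4\log M}{L}. \tag{3.5}
$$

*Proof.* The identity in (3.3) follows from $(A^{-1}\Phi_xy,Av)_H=y\cdot(Pv)(x)$.

There are $8n$ lattice points with $|k|_\infty=n$, so $\sum_{|k|>M}|k|^{-4}\le12M^{-2}$. By Cauchy–Schwarz, $\|Qv\|_\infty^2\le M^{-2}\|Av\|_H^2$. This proves the inequality in (3.3).

Next,

$$
2\langle v,Pv\rangle_X=2|v|_X^2-2\langle v,Qv\rangle_X\ge|v|_X^2-|Qv|_X^2,
$$

which gives (3.4). Finally, as $y$ runs over an orthonormal basis of $\mathbb R^2$, the squared moduli of the $k$-th Fourier coefficients of $\Phi_xy$ sum to one. This gives (3.5). ∎

The factor $A^{-1}$ is what gives the feedback a sign in $V$. The projection $P$ is what makes the trace finite.

### 3.3. An observation inequality for scattered points.

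Consider half-open dyadic squares of side $r\in[h,1]$. Call such a square *filled* if each of its 16 subsquares of side $r/4$ contains at least $Lr^2/64$ tracers. The *local gap size* $r_X(x)$ is the side of the smallest filled square containing $x$. If there is none, set $r_X(x)=1$.

**Proposition 3.2.** *There is an absolute constant $c_*$ such that, for all $X$, all $v\in D(A)$ and all $x\in\mathbb T^2$,*

$$
|v(x)|^2\le c_*\,r_X(x)^2\,\mathcal D_X(v). \tag{3.6}
$$

*If all dyadic squares of side $r$ are filled, then*

$$
\|v\|_V^2\le c_*r^2\,\mathcal D_X(v),\qquad \|v\|_H^2\le c_*r^4\,\mathcal D_X(v). \tag{3.7}
$$

The proof is in Appendix B.

Let $\hat h=2^ih$, where $i$ is the least integer with $4^i\ge\log M$. Then $\hat h\le1$ and $h^2\log M\le\hat h^2\le4h^2\log M$. Let $\mathcal R$ be the set of configurations for which all dyadic squares of side $\hat h$ are filled.

**Proposition 3.3.** *Let $L\ge256M$, and put*

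$$
p=\exp\big(-L/(256M)\big).
$$

*Suppose that $X^1,\dots,X^L$ are independent, with densities bounded below by $1/2$. Then a dyadic square of side $r$ fails to be filled with probability at most $16p^{r^2/h^2}$. Moreover, for every $x$,*

$$
\mathbb P(X\notin\mathcal R)\le Cp,\qquad \mathbb E\big(r_X(x)^2-h^2\big)^n\le Cp\,h^{2n}\quad(n=1,2). \tag{3.8}
$$

*Proof.* The number of tracers in a subsquare is a sum of independent Bernoulli variables, with mean at least $Lr^2/32$. By Chernoff's bound it is below $Lr^2/64$ with probability at most $e^{-Lr^2/256}=p^{r^2/h^2}$. A union bound gives the first claim.

Since $ep\le1$ and $\log M\ge1$,

$$
\mathbb P(X\notin\mathcal R)\le16M\,p^{\log M}=16(ep)^{\log M}\le16ep .
$$

For the moments, write

$$
r_X(x)^2-h^2=3h^2\sum_{i\ge0}4^i\,\mathbf 1\{r_X(x)>2^ih\}.
$$

On the $i$-th event, the square of side $2^ih$ containing $x$ is not filled, so this event has probability at most $16p^{4^i}$. Summation gives the case $n=1$, and Minkowski's inequality gives $n=2$. ∎

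## 4. Dynamics

### 4.1. Incompressible Navier–Stokes equations.

Let $f\in H$ be smooth, and let $B(v,w)$ be the Leray projection of $(v\cdot\nabla)w$. The NSE reads

$$
\dot u=F(u):=-\nu Au-B(u,u)+f, \tag{4.1}
$$

and the Grashof number is $G=\|f\|_H/(\nu^2\lambda_1)$. We use the following standard facts [11]. One has $(B(v,v),Av)_H=0$, and hence

$$
\frac{d}{dt}\|u\|_V^2+\nu\|Au\|_H^2\le\nu^{-1}\|f\|_H^2 . \tag{4.2}
$$

The ball $\mathcal B=\{\|v\|_V^2\le2\nu^2\lambda_1G^2\}$ is forward invariant, and it is absorbing when $f\neq0$. It contains the global attractor, which consists of smooth fields. In Section 5.1 the true flow is any smooth solution that starts in $\mathcal B$.

For $u,m\in D(A)$, put $e=m-u$, $\omega=\operatorname{curl}u$ and $\omega_e=\operatorname{curl}e$. The curl of $B(m,m)-B(u,u)$ is $m\cdot\nabla\omega_e+e\cdot\nabla\omega$. Therefore

$$
\big(B(m,m)-B(u,u),Ae\big)_H=\int(e\cdot\nabla\omega)\,\omega_e\,dx . \tag{4.3}
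$$

### 4.2. Distribution of the tracers.

We use two ways of releasing the tracers. In a *uniform release*, the $X^l_0$ are independent, uniformly distributed and independent of the flow. In an *arbitrary release* they are any given points, which may coincide.

**Proposition 4.1.** *Condition on the flow. Then $X^1_t,\dots,X^L_t$ are independent, and the following hold.*

*(i) After a uniform release they are uniformly distributed, for all $t\ge0$ and $\sigma\ge0$.*

*(ii) After an arbitrary release with $\sigma>0$, their densities are at least $1/2$ for $t\ge t_0:=C\sigma^{-2}$, whatever the flow.*

The proof is in Appendix C. No information on correlations in time will be needed.

## 5. Accuracy and Stability of the Lagrangian Filter

**Theorem 5.1 (Existence of filter solutions).** *Let $u$ be a continuous velocity field, deterministic or random, that is smooth in space, and let $m(0)\in V$. Then (3.2) has a unique solution in $C([0,T];V)\cap L^2(0,T;D(A))$ for every $T$, and it is adapted to the tracer paths. With $\lambda=\nu\lambda_1/2$,*

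$$
\mathbb E\|m(t)\|_V^4\le e^{-\lambda t}\|m(0)\|_V^4+\frac1\lambda\int_0^te^{-\lambda(t-s)}\,\mathbb E\Big(\frac2\nu\|f\|_H^2+\mu\|u(s)\|_\infty^2+3b\Big)^2ds . \tag{5.1}
$$

The proof is in Appendix A.

### 5.1. Deterministic forcing.

Let $c_0=48c_*^2\lambda_1^2$. Throughout this subsection, except in Theorem 5.5, assume that

$$
\varepsilon:=c_0\frac{G^2\log M}{M^2}\le1,\qquad L\ge256M . \tag{5.2}
$$

The first condition holds for some $M\le C(1+G)\sqrt{\log(2+G)}$. We write $e=m-u$, and set

$$
\gamma=\frac{\nu M}{24c_*\log M},\qquad \Theta=\exp\Big(\frac{4c_*\lambda_1G^2}{M}\Big).
$$

The quantities $b$ and $p$ are those of Propositions 3.1 and 3.3.

**Theorem 5.2 (Exact recovery from noise-free tracers).** *Let $\sigma=0$ and let the release be uniform.*

*(i) For every true flow and every $t>0$, with probability at least $1-Cp$,*

$$
\|e(t)\|_V^2\le\Theta^2e^{-\gamma t}\|e(0)\|_V^2\qquad\text{for all } m(0)\in V .
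$$

*(ii) Suppose that $u(0)$ is drawn from an invariant probability measure of (4.1). Then, with probability at least $1-Cp$,*

$$
\|e(t)\|_V^2\le\Theta e^{-\gamma t}\|e(0)\|_V^2\qquad\text{for all } t\ge0 \text{ and all } m(0)\in V .
$$

**Corollary 5.3 (Determining tracers).** *On the events of Theorem 5.2, the same bounds hold with $m$ replaced by any strong solution of (4.1) that carries the tracers along the observed paths.*

Indeed, such a solution agrees with $u$ at the tracers, so it solves (3.2).

**Theorem 5.4 (Accuracy with noisy tracers).** *Let $\sigma>0$, let the release be uniform or arbitrary, and let $m(0)\in V$. Then, for every $\delta>0$,*

$$
\limsup_{T\to\infty}\frac1T\int_0^T\mathbb P\big(\|e(t)\|_V^2>\delta\big)\,dt\le Cp+\min\Big\{\frac{\Theta b}{\gamma\delta},\ \varepsilon+\frac{b}{\gamma\delta}\Big\}. \tag{5.3}
$$

*Moreover, with the supremum taken over all true flows,*

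$$
\limsup_{t\to\infty}\ \sup_u\ \mathbb E\|e(t)\|_V^2\le\frac{\Theta b}{2\gamma}+C\Theta^2\sqrt p\,\Big(\nu^2G^2M^2+\frac b\nu\Big). \tag{5.4}
$$

For the lower bound, assume that (4.1) has a steady state $u_*$ and a solution $v$ on $(-\infty,0]$, with $v(0)\ne u_*$, such that for some $K,\theta>0$

$$
\|v(s-t)-u_*\|_H\le Ke^{-\theta t}\|v(s)-u_*\|_H\qquad(s\le0\le t). \tag{5.5}
$$

By the unstable manifold theorem [3], this holds whenever the linearization at $u_*$ has an eigenvalue with positive real part. Suitable Kolmogorov forcings give examples [22].

**Theorem 5.5 (Optimality of the rate).** *Assume (5.5). Let the release be uniform, and let $0<2\theta\sigma^2/(K^2L)\le\|v(0)-u_*\|_H^2$. Then, for every $t>0$, every estimator $\hat u$ based on the tracer paths up to time $t$ satisfies*

$$
\sup_u\ \mathbb E\|\hat u-u(t)\|_H^2\ge\frac{\theta}{4K^2}\,\frac{\sigma^2}{L},
$$

*where $u$ ranges over solutions on the attractor.*

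**Remark 5.6.**

(i) Fix $\nu$, $f$ and $M$. Under (5.5), Theorems 5.4 and 5.5 show that the long-time minimax error is of exact order $\sigma^2/L$ when this ratio is small and $L\ge512M\log(L/\sigma^2)$.

(ii) Filter stability in the sense of [6] follows from the triangle inequality. Two solutions of (3.2) driven by the same tracers differ in mean square by at most four times the bound (5.4) as $t\to\infty$. When $\sigma=0$ they merge exponentially fast on the event of Theorem 5.2(ii).

(iii) The factor $\Theta$ is large at the smallest admissible $M$, and is bounded by an absolute constant once $M\ge G^2$. The second bound in (5.3) is free of $\Theta$.

(iv) In Theorem 5.2(i) the event depends on $t$, and we do not obtain one event for all times without stationarity. When $\sigma=0$, some release points carry no information. For instance, if $f$ is odd, a tracer released at the origin stays there for every odd solution.

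(v) The proofs use the motion of the sensors only through Proposition 3.3. They therefore apply to other independently moving sensors whose densities stay above $1/2$, with $dX^l$ in (3.2) replaced by the reading $u(X^l,t)\,dt+\sigma\,dW^l$.

#### 5.1.1. Proofs

Put $\kappa=2c_*/(\nu^2M)$, and define

$$
a(t)=\kappa\nu\|Au(t)\|_H^2,\qquad \mathcal E(t)=e^{\kappa\|u(t)\|_V^2}\|e(t)\|_V^2,
$$

$$
\zeta(t)=3\gamma\,\mathbf 1\{X_t\notin\mathcal R\}+\frac{2c_*}{\nu}\int\big(r_{X_t}(x)^2-h^2\big)|\nabla\omega(x,t)|^2dx .
$$

The nonnegative process $\zeta$ measures the damping lost to gaps between the tracers. It does not depend on $m$.

The constants were chosen so that $\kappa\|f\|_H^2/\nu=\varepsilon\gamma$, and so that $1\le e^{\kappa\|u\|_V^2}\le\Theta$ on $\mathcal B$. Hence (4.2) gives

$$
a+\kappa\frac{d}{dt}\|u\|_V^2\le\varepsilon\gamma,\qquad \int_s^ta\le\varepsilon\gamma(t-s)+\log\Theta . \tag{5.6}
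$$

**Proposition 5.7.** *There is a martingale $N$, with $d\langle N\rangle\le4b\|e\|_V^2dt$, such that*

$$
d\|e\|_V^2\le(-3\gamma+a+\zeta)\|e\|_V^2\,dt+b\,dt+dN, \tag{5.7}
$$

$$
d\mathcal E\le(-2\gamma+\zeta)\,\mathcal E\,dt+\Theta b\,dt+e^{\kappa\|u\|_V^2}dN . \tag{5.8}
$$

*After a uniform release for all $t$, and after an arbitrary release with $\sigma>0$ for $t\ge t_0$,*

$$
\mathbb E\,\zeta(t)^n\le Cp\,\big(\gamma+a(t)\big)^n\qquad(n=1,2). \tag{5.9}
$$

*Proof.* By (3.1), (3.2) and (4.1),

$$
de=\big[-\nu Ae-B(m,m)+B(u,u)-\mathcal G_{X_t}\mathcal O_{X_t}e\big]dt+\sigma\,\mathcal G_{X_t}dW .
$$

Apply Itô's formula to $\|e\|_V^2$, and use (3.4), (3.5) and (4.3). With $dN=2\sigma(\mathcal G_{X_t}dW,e)_V$ this gives

$$
d\|e\|_V^2+\nu\mathcal D_{X_t}(e)\,dt\le2\Big|\int(e\cdot\nabla\omega)\,\omega_e\,dx\Big|\,dt+b\,dt+dN . \tag{5.10}
$$

The bound on $\langle N\rangle$ follows from (3.5), and $N$ is a martingale by (5.1).

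By Cauchy–Schwarz, (3.6) and Young's inequality,

$$
\begin{aligned}
2\Big|\int(e\cdot\nabla\omega)\,\omega_e\,dx\Big|
&\le2\|e\|_V\Big(c_*\mathcal D_{X_t}(e)\int r_{X_t}^2|\nabla\omega|^2dx\Big)^{1/2}\\
&\le\frac\nu2\mathcal D_{X_t}(e)+\frac{2c_*}{\nu}\|e\|_V^2\int r_{X_t}^2|\nabla\omega|^2dx .
\end{aligned}
$$

Note that $(2c_*/\nu)h^2\|\nabla\omega\|_{L^2}^2=a$. If $X_t\in\mathcal R$, then (3.7) gives

$$
\frac\nu2\mathcal D_{X_t}(e)\ge\frac{\nu}{2c_*\hat h^2}\|e\|_V^2\ge3\gamma\|e\|_V^2 .
$$

If $X_t\notin\mathcal R$, we use only $\mathcal D_{X_t}(e)\ge0$. This proves (5.7), and (5.8) follows from (5.6) and $\varepsilon\le1$.

Given the flow, $|\nabla\omega|^2$ is a deterministic weight. So (5.9) follows from Propositions 3.3 and 4.1 and Minkowski's integral inequality. ∎

*Proof of Theorem 5.2.* Here $b=0$ and $N=0$, so (5.8) gives

$$
\|e(t)\|_V^2\le\Theta\|e(0)\|_V^2\exp\Big(-2\gamma t+\int_0^t\zeta\Big). \tag{5.11}
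$$

(i) By (5.9) and (5.6), $\mathbb E\int_0^t\zeta\le Cp\,(2\gamma t+\log\Theta)$. By Markov's inequality, $\int_0^t\zeta\le\gamma t+\log\Theta$ with probability at least $1-2Cp$. Insert this in (5.11).

(ii) The invariant measure is carried by the attractor, and the particle flow preserves area. Hence $(u(t),X_t)$ is a stationary process, and so are $a$ and $\zeta$. Dividing the second bound in (5.6) by $t-s$ and letting $t\to\infty$ shows that $\mathbb Ea\le\gamma$. Then (5.9), applied conditionally on the flow, gives $\mathbb E\zeta\le2Cp\gamma$.

The maximal ergodic inequality [18] states that a nonnegative stationary process satisfies

$$
\mathbb P\Big(\sup_{t>0}\frac1t\int_0^t\zeta>\gamma\Big)\le\frac{\mathbb E\zeta}{\gamma}.
$$

Off this event, (5.11) gives the claim for all $t$. ∎

*Proof of Theorem 5.4.* Let $S=\mathcal E/(\delta+\mathcal E)\in[0,1]$. The logarithm is concave, so its Itô correction is nonpositive, and (5.8) gives

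$$
d\log(\delta+\mathcal E)\le\big(-2\gamma S+\zeta+\Theta b/\delta\big)dt+d(\text{martingale}).
$$

Integrate over $[t_0,T]$ and take expectations. Use $\log(\delta+\mathcal E(T))\ge\log\delta$, and note that $\mathbb E\mathcal E(t_0)<\infty$ by (5.1). By (5.9) and (5.6),

$$
2\gamma\limsup_{T\to\infty}\frac1T\int_0^T\mathbb ES\,dt\le2Cp\gamma+\frac{\Theta b}{\delta}.
$$

Since $\mathbb P(\|e\|_V^2>\delta)\le2\mathbb ES$, this is the first bound in (5.3).

For the second bound, repeat the argument with $\|e\|_V^2$ and (5.7) in place of $\mathcal E$ and (5.8). The drift is then at most $-3\gamma S+a+\zeta+b/\delta$, and the time average of $a$ is at most $\varepsilon\gamma$.

We turn to (5.4). On $\mathcal B$, Agmon's inequality gives $\|u\|_\infty^4\le C\nu^2G^2\|Au\|_H^2$. By (4.2), $\int_s^{s+1/\nu}\|Au\|_H^2\le C\nu G^2$. Inserting these in (5.1) yields, uniformly in $u$,

$$
\limsup_{t\to\infty}\big(\mathbb E\|e(t)\|_V^4\big)^{1/2}\le C\big(\nu^2G^2M^2+b/\nu\big). \tag{5.12}
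$$

Take expectations in (5.8), and apply Cauchy–Schwarz and (5.9) to $\mathbb E[\zeta\mathcal E]$. For $t\ge t_0$,

$$
\mathbb E\mathcal E(t)\le e^{-2\gamma(t-t_0)}\mathbb E\mathcal E(t_0)+\frac{\Theta b}{2\gamma}+C\Theta\sqrt p\int_{t_0}^te^{-2\gamma(t-s)}\big(\gamma+a(s)\big)\big(\mathbb E\|e(s)\|_V^4\big)^{1/2}ds .
$$

Split the time interval into pieces of length $1/\gamma$ and use (5.6). This gives

$$
\int_{t_0}^te^{-2\gamma(t-s)}(\gamma+a(s))\,ds\le C(1+\log\Theta)\le C\Theta .
$$

Together with (5.12) and $\|e\|_V^2\le\mathcal E$, this proves (5.4). ∎

*Proof of Theorem 5.5.* The function $\varphi(s)=\|v(s)-u_*\|_H^2$ is continuous and tends to $0$ as $s\to-\infty$. Choose $s\le0$ with $\varphi(s)=2\theta\sigma^2/(K^2L)$. Compare the two flows $u^0\equiv u_*$ and $u^1(\tau)=v(\tau-t+s)$, $0\le\tau\le t$. Both lie on the attractor.

Under either flow each tracer is uniformly distributed at each time. By Girsanov's theorem and (5.5), the relative entropy between the two laws of the tracer paths is

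$$
\frac{L}{2\sigma^2}\int_0^t\|u^1-u^0\|_H^2\,d\tau\le\frac{L}{2\sigma^2}\,\frac{K^2\varphi(s)}{2\theta}=\frac12 .
$$

By Pinsker's inequality, the two laws have a common part of mass at least $1/2$. For every value of $\hat u$,

$$
\|\hat u-u^0(t)\|_H^2+\|\hat u-u^1(t)\|_H^2\ge\varphi(s)/2 .
$$

Integrating over the common part shows that one of the two mean-square errors is at least $\varphi(s)/8$. ∎

### 5.2. Random forcing.

Now let the true flow solve

$$
du=F(u)\,dt+\sum_{i=1}^n\phi_i\,dZ^i_t, \tag{5.13}
$$

with a smooth initial condition. The $\phi_i\in H$ are smooth, $\phi_1\ne0$, and the $Z^i$ are independent Brownian motions, independent of $W$ and $X_0$. The filter is still (3.2), so it does not see this forcing. In this subsection constants may depend on $\nu$, $\sigma$, $f$, the $\phi_i$ and $u(0)$, but not on $L$ or $t$.

We use two standard consequences of the enstrophy balance for (5.13) [20]. For some $\eta>0$,

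$$
\sup_t\mathbb E\,e^{\eta\|u(t)\|_V^2}<\infty,\qquad \limsup_{T\to\infty}\frac1T\int_0^T\mathbb E\big[\|u\|_V^2\|Au\|_H^2\big]dt<\infty . \tag{5.14}
$$

**Theorem 5.8 (Accuracy under random forcing).** *Let $\sigma>0$, let the release be uniform, and let $L$ be sufficiently large.*

*(i) If $M$ is the largest power of $4$ with $M^4\le L/\log L$, then for every $m(0)\in V$*

$$
\limsup_{T\to\infty}\frac1T\int_0^T\mathbb E\|m(t)-u(t)\|_H^2\,dt\le C\Big(\frac{\log L}{L}\Big)^{1/2}.
$$

*(ii) For every $t\ge1$, every estimator $\hat u$ based on the tracer paths up to time $t$ satisfies*

$$
\mathbb E\|\hat u-u(t)\|_H^2\ge\frac{\sigma\|\phi_1\|_H}{1280\sqrt L}.
$$

We do not know whether a different gain in (3.2) removes the logarithm in (i).

*Proof of (i).* Inequality (5.10) holds with $b$ replaced by $b+\sum_i\|\phi_i\|_V^2$ and with an additional martingale. By (3.5) and the choice of $M$, this new constant is at most $C$. Integration by parts gives

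$$
2\Big|\int(e\cdot\nabla\omega)\,\omega_e\,dx\Big|\le2\|u\|_V\|e\|_\infty\|Ae\|_H . \tag{5.15}
$$

Let $\Omega_t$ be the event that all dyadic squares of side $h$ are filled at time $t$ and that $\|u(t)\|_V^2\le\nu^2M/(16c_*)$. By Proposition 3.3 and (5.14),

$$
\mathbb P(\Omega_t^c)\le16Mp+Ce^{-cM}\le Ce^{-cM}.
$$

On $\Omega_t$, (3.6) bounds (5.15) by $\frac\nu2\mathcal D_{X_t}(e)$, and (3.7) gives $\mathcal D_{X_t}(e)\ge M^2\|e\|_H^2/c_*$. Off $\Omega_t$, the inequalities of Agmon and Young bound (5.15) by $\nu\|Ae\|_H^2+C\|u\|_V^4\|e\|_H^2$. In both cases,

$$
d\|e\|_V^2+\frac{\nu M^2}{2c_*}\|e\|_H^2\,dt\le C\,dt+C\big(M^2+\|u\|_V^4\big)\|e\|_H^2\,\mathbf 1_{\Omega_t^c}\,dt+d(\text{martingale}).
$$

By (5.1), (5.14) and Agmon's inequality, the long-time average of $\mathbb E\|e\|_V^4$ is at most $CM^4$. By Hölder's inequality, the long-time average of the expectation of the term containing $\mathbf 1_{\Omega_t^c}$ is then at most $CM^4e^{-cM/4}\le C$. Hence the long-time average of $\mathbb E\|e\|_H^2$ is at most $CM^{-2}$, which is the claim.

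*Proof of (ii).* Write $\phi=\phi_1$ and $\tau=\sigma/(4\|\phi\|_H\sqrt L)$. Let $Z'$ be obtained from $Z$ by adding $\tau^{-1/2}(s-t+\tau)_+$ to $Z^1_s$. Let $u'$ be the flow driven by $Z'$, and let $X'$ be its tracers. The difference $w=u'-u$ vanishes up to time $t-\tau$, and afterwards solves

$$
\dot w+\nu Aw+B(u',w)+B(w,u)=\tau^{-1/2}\phi . \tag{5.16}
$$

Let $\mathcal A=\{\int_{t-\tau}^t\|u\|_V^2\,ds\le\tau^{1/2}\}$. By (5.14) and Markov's inequality, $\mathbb P(\mathcal A)\ge2/3$ for large $L$.

Test (5.16) with $w$ and use Ladyzhenskaya's inequality. This gives

$$
\frac{d}{ds}\|w\|_H\le C\|u\|_V^2\|w\|_H+\tau^{-1/2}\|\phi\|_H .
$$

So on $\mathcal A$, for large $L$, we have $\|w\|_H\le2\tau^{1/2}\|\phi\|_H$ throughout $[t-\tau,t]$. Testing (5.16) with $\phi$ then gives, on $\mathcal A$,

$$
\big|(w(t),\phi)_H-\tau^{1/2}\|\phi\|_H^2\big|\le C\int_{t-\tau}^t\|w\|_H\big(1+\|u\|_H+\|w\|_H\big)ds\le C\tau^{5/4}.
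$$

Thus $\|w(t)\|_H\ge2\varrho$ on $\mathcal A$ for large $L$, where $\varrho=\tau^{1/2}\|\phi\|_H/4$.

Fix a path of $Z$ in $\mathcal A$. As in the proof of Theorem 5.5, the relative entropy between the conditional laws of $X$ and $X'$ is

$$
\frac{L}{2\sigma^2}\int_{t-\tau}^t\|w\|_H^2\,ds\le\frac{2L\tau^2\|\phi\|_H^2}{\sigma^2}=\frac18 .
$$

Their total variation distance is therefore at most $1/4$. Set

$$
\pi=\mathbb P\big(\|\hat u(X)-u(t)\|_H\ge\varrho\big),\qquad \pi'=\mathbb P\big(\|\hat u(X')-u'(t)\|_H\ge\varrho\big).
$$

On $\mathcal A$, no value of $\hat u$ is at distance less than $\varrho$ from both $u(t)$ and $u'(t)$. Hence $\pi+\pi'\ge\frac34\mathbb P(\mathcal A)\ge\frac12$.

The shift $Z'-Z$ has Cameron–Martin norm one. So the law of $(Z',X')$ has a density with respect to that of $(Z,X)$, and this density has second moment $\exp(1)<3$. By Cauchy–Schwarz, $\pi'\le\sqrt{3\pi}$. It follows that $\pi\ge1/20$, and the mean-square error is at least $\varrho^2/20$. ∎

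## Appendix A. Proof of Theorem 5.1

Let $z$ be the $PH$-valued solution of $dz+\nu Az\,dt=\sigma\mathcal G_{X_t}dW$ with $z(0)=0$. It is continuous in time and smooth in space. The substitution $m=v+z$ turns (3.2) into the pathwise equation

$$
\dot v+\nu Av+B(m,m)=f-\mathcal G_{X_t}\mathcal O_{X_t}(m-u).
$$

Take Galerkin approximations in spaces containing $PH$, and test with $Av$. Since $(B(m,m),Am)_H=0$,

$$
|(B(m,m),Av)_H|=|(B(m,m),Az)_H|\le C\|Az\|_\infty\|m\|_V^2 .
$$

By (3.3), the feedback contributes at most a constant, depending on $M$ and $\nu$, times

$$
(\|Av\|_H+\|z\|_\infty+\|u\|_\infty)\|v\|_V .
$$

The inequalities of Young and Gronwall now bound $v$ in $L^\infty(0,T;V)\cap L^2(0,T;D(A))$, and the equation bounds $\dot v$ in $L^2(0,T;H)$. The usual compactness argument [11] gives a solution in the stated class. The feedback passes to the limit because it is linear and bounded on $L^2(0,T;D(A))$.

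If $w$ is the difference between $m$ and a second solution, then (3.4) and (4.3) give

$$
\frac{d}{dt}\|w\|_V^2+\nu\|Aw\|_H^2\le2\|w\|_\infty\|Am\|_H\|w\|_V\le\nu\|Aw\|_H^2+C\nu^{-1}\|Am\|_H^2\|w\|_V^2 .
$$

Uniqueness follows. The Galerkin approximations of $m$ solve finite-dimensional equations driven by $X$, so their limit is adapted to the tracer paths. Itô's formula applies because $z$ is a finite-dimensional semimartingale and $v\in H^1(0,T;H)\cap L^2(0,T;D(A))$.

To prove (5.1), use (3.3) to obtain

$$
-2\mu\langle m-u,Pm\rangle_X\le\frac\mu2|Qm-u|_X^2\le\nu\|Am\|_H^2+\mu\|u\|_\infty^2 .
$$

Also $2(f,Am)_H\le\frac\nu2\|Am\|_H^2+\frac2\nu\|f\|_H^2$. With $\beta=\frac2\nu\|f\|_H^2+\mu\|u\|_\infty^2$, it follows that

$$
d\|m\|_V^2\le\big(-\lambda\|m\|_V^2+\beta+b\big)dt+dN',\qquad d\langle N'\rangle\le4b\|m\|_V^2\,dt .
$$

The drift of $\|m\|_V^4$ is therefore at most

$$
-2\lambda\|m\|_V^4+2(\beta+3b)\|m\|_V^2\le-\lambda\|m\|_V^4+(\beta+3b)^2/\lambda .
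$$

Multiply by $e^{\lambda t}$, localize the martingale, and apply Fatou's lemma. ∎

## Appendix B. Proof of Proposition 3.2

Let $\mathcal S$ be a filled square of side $r$. We claim that

$$
\|v\|_{L^\infty(\mathcal S)}^2+\int_{\mathcal S}|\nabla v|^2\le Cr^2\Big(\int_{\mathcal S}|\nabla^2v|^2+\frac{M^2}{L}\sum_{X^l\in\mathcal S}|v(X^l)|^2\Big). \tag{B.1}
$$

In each of three corner subsquares of side $r/4$, choose the tracer at which $|v|$ is smallest. Call these points $x_1,x_2,x_3$. Since $\mathcal S$ is filled and $r^{-4}\le M^2$,

$$
|v(x_i)|^2\le\frac{64}{Lr^2}\sum_{X^l\in\mathcal S}|v(X^l)|^2\le64r^2\frac{M^2}{L}\sum_{X^l\in\mathcal S}|v(X^l)|^2 .
$$

So it suffices to bound the left side of (B.1) by $C\big(r^2\int_{\mathcal S}|\nabla^2v|^2+\sum_i|v(x_i)|^2\big)$. This inequality is invariant under scaling, and we may take $r=1$.

Two applications of Poincaré's inequality give an affine map $\ell$ with $\|v-\ell\|_{H^2(\mathcal S)}\le C\|\nabla^2v\|_{L^2(\mathcal S)}$. By Sobolev embedding, $\|v-\ell\|_{L^\infty(\mathcal S)}$ obeys the same bound. The triangle $x_1x_2x_3$ has area at least $3/32$, so

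$$
\|\ell\|_{L^\infty(\mathcal S)}+|\nabla\ell|\le C\sum_i|\ell(x_i)|\le C\sum_i|v(x_i)|+C\|\nabla^2v\|_{L^2(\mathcal S)} .
$$

This proves (B.1).

The bracket in (B.1) is at most $\mathcal D_X(v)$. This gives (3.6) when some filled square contains $x$. Otherwise $r_X(x)=1$, and (3.6) follows from $\|v\|_\infty\le C\|Av\|_H$. Summing (B.1) over all squares of side $r$, and using $\int_{\mathcal S}|v|^2\le r^2\|v\|_{L^\infty(\mathcal S)}^2$, gives (3.7). ∎

## Appendix C. Proof of Proposition 4.1

Given the flow, $X^l$ is a function of $(X^l_0,W^l)$, which proves independence. Its law $\rho_t$ solves

$$
\partial_t\rho+u\cdot\nabla\rho=\frac{\sigma^2}{2}\Delta\rho .
$$

The constant $\rho\equiv1$ is a solution, which gives (i).

For (ii) we use Nash's argument, as in [12]. A mean-zero solution $\vartheta$ has nonincreasing $L^1$ norm. By incompressibility and Nash's inequality $\|\vartheta\|_{L^2}^2\le C\|\vartheta\|_{L^1}\|\nabla\vartheta\|_{L^2}$,

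$$
\frac{d}{dt}\|\vartheta\|_{L^2}^2=-\sigma^2\|\nabla\vartheta\|_{L^2}^2\le-\frac{\sigma^2\|\vartheta\|_{L^2}^4}{C\|\vartheta(0)\|_{L^1}^2}.
$$

Thus, on mean-zero functions, the solution operator over a time $t$ has norm at most $C(\sigma^2t)^{-1/2}$ from $L^1$ to $L^2$. The adjoint equation has the same form, so the same bound holds from $L^2$ to $L^\infty$.

Composing the two bounds, and approximating a point mass by densities, gives $\|\rho_t-1\|_\infty\le C/(\sigma^2t)$. This is at most $1/2$ for $t\ge2C\sigma^{-2}$. ∎
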